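\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\calI{{\mathcal I}}\def\calS{{\mathcal S}}\def\calW{{\mathcal W}}

\begin{document}
\title[Fractional powers of primes]{Sums of fractional powers of primes:\\
the binary problem for exponents below two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $c$ with $1<c<2$, we show that a positive proportion of the natural
numbers have the form $[p_1^c]+[p_2^c]$, and that almost all have the form
$[p_1^c]+[(p_2p_3)^c]$, with the $p_i$ prime. This range of $c$ is best possible.
We also solve the Diophantine inequality of Piatetski-Shapiro in three primes for
$c<5/4$, and in four primes for $c<43/28$.
\end{abstract}
\maketitle

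\section{Introduction}
Additive problems involving non-integral powers of primes are usually treated by
combining a mean value with a pointwise bound for an exponential sum, and the
quality of that bound then limits the admissible exponents $c$. A theorem of
Robert and Sargos \cite{RS} gives the fourth moment of such a sum of length $P$
to within a factor $P^\eps$ for all $c$ between $1$ and $2$. The binary problem,
however, requires a saving on the minor arcs, and cannot tolerate this loss. We
obtain a power saving whenever the sum is bilinear with one short variable. This
suffices to reach every exponent for which two summands can represent a positive
proportion of the integers.

Let $c>1$ be a non-integral real number. We are concerned with the equation
\begin{equation}\label{1.1}
[p_1^c]+\dots+[p_s^c]=n,
\end{equation}
and, for real $y$ and small $\delta>0$, with the inequality
\begin{equation}\label{1.2}
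|p_1^c+\dots+p_s^c-y|<y^{-\delta},
\end{equation}
both to be solved in primes. Inequalities of this kind were introduced by
Piatetski-Shapiro \cite{PS}, who showed that five primes suffice when $c<3/2$.
We begin with two summands.

\begin{theorem}\label{t1}
Suppose that $1<c<2$. Then the integers of the form $[p_1^c]+[p_2^c]$ have lower
density at least $1-c/2$. Moreover, there is a number $\delta=\delta(c)>0$ such
that all but $O(N^{1-\delta})$ of the natural numbers up to $N$ have the form
$[p_1^c]+[(p_2p_3)^c]$. Every large integer has the form
$[p_1^c]+[p_2^c]+[p_3^c]+[(p_4p_5)^c]$.
\end{theorem}

When $c\ge 2$, there are only $o(N)$ choices for the variables in either binary
problem, and so the range of $c$ in the first two assertions cannot be extended.
The closest earlier result known to us is due to Balanzario, Garaev and Zuazua
\cite{BGZ}, who represent almost all integers as $[p^c]+[m^c]$, with $m$
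unrestricted, when $c<17/11$. For smaller exponents we obtain density one with
two primes.

\begin{theorem}\label{t2}
Suppose that $1<c<43/28$. Then there is a number $\delta=\delta(c)>0$ with the
following properties. When $s=2$, the equation \eqref{1.1} is soluble for all but
$O(N^{1-\delta})$ natural numbers $n\le N$, and \eqref{1.2} is soluble for all
$y\in[1,N]$ outside a set of measure $O(N^{1-\delta})$. When $s=4$, both are
soluble for all large $n$ and $y$.
\end{theorem}

The binary equation was first treated by Laporta \cite{Lap}, for $c<17/16$. The
widest range known to us for the binary and quaternary inequalities is
$c<39/29=1.344\ldots$, due to Baker \cite{Bak}, whereas $43/28=1.535\ldots$. One
expects Theorem \ref{t2} to hold for all $c<2$. We do not prove this.

Our last theorem concerns the number $R_s(n)$ of solutions of \eqref{1.1}, each
counted with weight $\log p_1\cdots\log p_s$.

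\begin{theorem}\label{t3}
Suppose that $s=3$ and $c<5/4$, or $s=4$ and $c<3/2$, or $s=5$ and $c<21/10$.
Then, as $n\to\infty$, one has
\[
R_s(n)\sim\frac{\Gamma(1+1/c)^s}{\Gamma(s/c)}\,n^{s/c-1}.
\]
Moreover, for some $\delta=\delta(c)>0$, the inequality \eqref{1.2} is soluble for
all large $y$.
\end{theorem}

Tolev \cite{Tol} solved the ternary inequality for $c<15/14$. A long series of
improvements led to the ranges $c<43/36$ of Cai \cite{Cai} and $c<6/5$ of Baker
\cite{Bak}. With five primes, Baker reaches $c<378/181=2.088\ldots$. For the
equation \eqref{1.1}, his ranges are $c<3581/3106$ when $s=3$, and $c<609/293$
when $s=5$.

In \S2 we reduce all of these problems to minor arc estimates. The main new
estimate is Theorem \ref{t4} in \S3. A large value of a bilinear sum at $\alpha$
forces large values of a shorter sum at many of the points $m^c\alpha$. This
observation is familiar from Waring's problem, where it is combined with
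periodicity, most recently by Chow and Dietmann \cite{CD}. Here there is no
periodicity, and instead we pass to the variable $\log\alpha$, in which the
dilations act through a Dirichlet polynomial. The use of a short factor to gain
over a nearly sharp mean value is also familiar from work on short intervals (see
\cite{Har}, \cite{MR}). Theorems \ref{t1} and \ref{t2} are deduced in \S4.
Theorem \ref{t3} is proved in \S5 by the classical large values method, which for
$s=4$ stops at $c=3/2$.

We write $e(z)=e^{2\pi iz}$, and $m\sim M$ means that $M<m\le 2M$. The letters
$p$ and $q$ denote primes, and $P$ is a large real number. A statement containing
$\eps$ is asserted for each fixed $\eps>0$. The letter $\delta$ denotes a positive
number, independent of $P$, which may change from line to line. Implicit
constants may depend on $c$, on $\eps$, and on the other fixed parameters and
smooth functions. Finally, we write $\|\cdot\|_s$ for the norm of
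$L^s([-\frac12,\frac12])$.

\section{Regular weights and their smooth models}
We first record two known estimates. The first is van der Corput's (see Theorems
2.1, 2.2 and 2.9 of \cite{GK}).

\begin{lemma}\label{l1}
Let $k\ge2$ be an integer, let $\beta\ne0$, and put $F=|\beta|N^c$. Then for any
interval $\calI\subseteq(N,2N]$, one has
\[
\sum_{n\in\calI}e(\beta n^c)\ll N(FN^{-k})^{1/(2^k-2)}+NF^{-1}.
\]
\end{lemma}

\begin{lemma}\label{l2}
Let $\gamma>1$ and $|\zeta_n|\le1$, and put
$G(\alpha)=\sum_{n\sim N}\zeta_ne(\alpha n^\gamma)$. Then for any interval $\calI$
of length $B$, one has
\[
\int_\calI|G|^2\,d\alpha\ll BN+N^{2-\gamma},\qquad
\int_\calI|G|^4\,d\alpha\ll N^\eps(BN^2+N^{4-\gamma}).
\]
\end{lemma}

\begin{proof}
Majorise the indicator function of $\calI$ by a Fej\'er kernel. The first integral
is then $O(B)$ times the number of solutions of $|n_1^\gamma-n_2^\gamma|\le1/B$,
and this number is $O(N+N^{2-\gamma}/B)$. The second is $O(B)$ times the number of
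solutions of
\[
|n_1^\gamma+n_2^\gamma-n_3^\gamma-n_4^\gamma|\le\Delta N^\gamma\qquad(n_i\sim N),
\]
where $\Delta=B^{-1}N^{-\gamma}$. Theorem 2 of \cite{RS} states that, for fixed real
$\gamma\ne0,1$ and any $\Delta>0$, there are $O(N^{2+\eps}+\Delta N^{4+\eps})$ such
solutions.
\end{proof}

Fix a smooth function $w$, positive on $(1,2)$ and zero elsewhere, such that
$\sum_{j\in\mathbb Z}w(2^{-j/2}x)=1$ for all $x>0$. Put
$w_c(x)=c^{-1}x^{1/c-1}w(x^{1/c})$ for $x>0$, and $w_c(x)=0$ otherwise. By a
\emph{weight} we mean a sequence $a=(a_n)$, depending on $P$ and supported in
$(P,2P)$, with $0\le a_n\ll P^\eps$. We write
\[
f_a(\alpha)=\sum_na_ne(\alpha n^c).
\]
We say that $a$ has \emph{density} $\lambda$ if, for each sufficiently small fixed
$\kappa>0$, one has
\begin{equation}\label{2.1}
\sum_{x<n\le x+h}a_n=(\lambda w(x/P)+o(1))h\qquad(h=P^{1-4\kappa}),
\end{equation}
uniformly in $x$. When $2\le s\le\infty$, we say that $a$ is \emph{$s$-regular} if,
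for each $\eta>0$, there is a $\delta>0$ such that
\begin{equation}\label{2.2}
\|f_a\|_{L^s([P^{\eta-c},P^\delta])}\ll P^{1-c/s-\delta}.
\end{equation}
To verify \eqref{2.1} we use the prime number theorem in short intervals, in the
form $\sum_{x<p\le x+h}\log p\sim h$ for $x^{2/3}\le h\le x$ (see \cite{Hux}).

\begin{lemma}\label{l3}
Define the prime weight by putting $a_n=w(n/P)\log n$ when $n$ is prime, and
$a_n=0$ otherwise. This weight has density $1$ and is $\infty$-regular.
\end{lemma}

\begin{proof}
The density follows from the prime number theorem just quoted. Suppose that
$P^{\eta-c}\le\alpha\le P$. By partial summation and Vaughan's identity, with both
parameters equal to $P^{1/3}$, it suffices to save a power of $P$ in sums
\[
\sum_{\substack{m\sim M,\ n\sim N\\P<mn\le P'}}\xi_m\zeta_ne(\alpha m^cn^c).
\]
Here $MN\asymp P$ and $N\gg P^{1/3}$, the coefficients are $O(P^\eps)$, and either
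$\zeta_n=1$ for all $n$, or else $M\gg P^{1/3}$. With $k$ large, Lemma \ref{l1}
saves a power of $P$ in a sum of length $N$ whenever $P^{\eta/2}\ll F\ll P^{c+1}$.
This deals with the first case. In the second, we remove $\zeta_n$ by Cauchy's
inequality. The pairs $m,m'$ with $|m-m'|\le MP^{-\eta/2}$ form a proportion
$O(P^{-\eta/2}+P^{-1/3})$ of all pairs. For every other pair, the sum over $n$ has
$F$ in the above range.
\end{proof}

Now fix a non-negative smooth function $\psi$ with compact support in $(-1,2)$, and
write $\widehat\psi(\beta)=\int\psi(x)e(-\beta x)\,dx$. Fix $\kappa>0$ so small that
\eqref{2.1} holds for the weights under discussion, and put $L=P^{c-2\kappa}$. When
$0\le\theta\le1$ and $0<\tau\le1$, define functions on $\mathbb Z$ by
\[
u_a(m)=\frac1\tau\sum_na_n\psi\Bigl(\frac{n^c-m-\theta}{\tau}\Bigr),\qquad
v_a(m)=\frac1L\sum_na_n\psi\Bigl(\frac{n^c-m}{L}\Bigr).
\]
Put $U_a(\alpha)=\sum_mu_a(m)e(\alpha m)$ and $V_a(\alpha)=\sum_mv_a(m)e(\alpha m)$.

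\begin{lemma}\label{l4}
Suppose that the weight $a$ has density $\lambda$. Then $v_a(m)=0$ unless
$P^c/2\le m\le(3P)^c$, and one has
\begin{equation}\label{2.3}
v_a(m)=P^{1-c}\bigl(\lambda\widehat\psi(0)w_c(m/P^c)+o(1)\bigr),\qquad
\|V_a\|_r\ll P^{1-c/r}
\end{equation}
for $2\le r\le\infty$. If $a$ is also $s$-regular, then for each sufficiently small
$\sigma>0$ one has
\begin{equation}\label{2.4}
\|U_a-V_a\|_s\ll P^{1-c/s-2\sigma},
\end{equation}
uniformly for $0\le\theta\le1$ and $P^{-\sigma}\le\tau\le1$.
\end{lemma}

\begin{proof}
The sum defining $v_a(m)$ runs over an interval of length $O(P^{1-2\kappa})$. The
factor involving $\psi$ varies by $O(P^{-2\kappa})$ on any subinterval of length
$P^{1-4\kappa}$. Hence \eqref{2.1} gives
\[
v_a(m)=\frac\lambda L\int_P^{2P}w(x/P)\psi\Bigl(\frac{x^c-m}{L}\Bigr)\,dx+o(P^{1-c}),
\]
and the first relation in \eqref{2.3} follows by a change of variable. It implies
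that $\|V_a\|_\infty\ll P$ and $\|V_a\|_2^2\ll P^{2-c}$, and these bounds yield the
second.

By Poisson summation, one has
\begin{equation}\label{2.5}
U_a(\alpha)=\sum_{\beta\in\alpha+\mathbb Z}e(-\theta\beta)\widehat\psi(\tau\beta)f_a(\beta),
\qquad
V_a(\alpha)=\sum_{\beta\in\alpha+\mathbb Z}\widehat\psi(L\beta)f_a(\beta).
\end{equation}
Put $\Omega(\beta)=e(-\theta\beta)\widehat\psi(\tau\beta)-\widehat\psi(L\beta)$. Then for
each fixed $k$ we have
\[
\Omega(\beta)\ll\min\{1,\ L|\beta|,\ (\tau|\beta|)^{-k}\}.
\]
The left hand side of \eqref{2.4} is at most the sum, over integers $l$, of the $L^s$
norms of $\Omega f_a$ on $[l-\frac12,l+\frac12]$. Take $\delta$ from \eqref{2.2} with
$\eta=\kappa$, and note that $|f_a|$ is even. The range $|\beta|\le P^{\kappa-c}$
contributes
\[
\ll P^{1-\kappa}P^{(\kappa-c)/s}\le P^{1-c/s-\kappa/2}.
\]
The remaining part of the terms with $|l|\le P^{\delta/2}$ contributes
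$O(P^{1-c/s-\delta/2})$. When $\tau\ge P^{-\delta/4}$, the other terms contribute $O(1)$,
as one sees by taking $k$ large. Thus any $\sigma\le\frac14\min\{\delta,\kappa\}$ is
admissible.
\end{proof}

\section{A fourth moment of bilinear sums}
Throughout this section we suppose that $1<c<2$. We attach a generating function to
each set of large values, and bound the size of the set by means of a mixed mean
value containing that function. Kawada and Wooley \cite[\S3]{KW} estimate moments of
representation functions in this way. In our setting the mixed mean value involves
the Dirichlet polynomial
\[
Z(t)=\sum_{m\sim M}m^{ict}.
\]

\begin{lemma}\label{l5}
Let $\calW\subset\mathbb R$ have finite measure $W$, and put
$E(t)=\int_\calW e^{itu}\,du$. Let $j$ be a fixed natural number. Then whenever
$M,T\ge2$ and $K\ge1$, one has
\[
\int_{-T}^T|Z(t)E(t)|^2\,dt\ll
M^2K^{-1}\bigl(W+(MT)^\eps(K^j+TK^{3j}M^{-2j})W^2\bigr).
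\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, the points with $|Z(t)|^2\le M^2/K$ contribute
$O(M^2W/K)$. For the others we use Huxley's large values theorem (see \cite{Hux}, or
Chapter 9 of \cite{IK}). It states that when $\sum_{n\le X}|d_n|^2\le H$, any
$1$-separated set of $t\in[-T,T]$ on which $|\sum_{n\le X}d_nn^{it}|\ge Y$ has
\[
\ll(XT)^\eps(HXY^{-2}+H^3XTY^{-6})
\]
elements. Apply this to $Z^j$, with $X=(2M)^j$ and $H\ll M^{j+\eps}$. We find that the
set of $t\in[-T,T]$ with $Y<|Z(t)|\le2Y$ has measure
\[
\ll(MT)^\eps(M^{2j}Y^{-2j}+TM^{4j}Y^{-6j}).
\]
On this set $|ZE|^2\le4Y^2W^2$. The lemma follows by summing over dyadic values of $Y$
with $MK^{-1/2}\le Y\le2M$.
\end{proof}

\begin{theorem}\label{t4}
Let $\eta>0$. Suppose that $MN\asymp P$, that $M\ge P^\eta$, and that
$P^\eta\le T\le P^{2-\eta}$. Suppose also that either
\[
\text{\rm(i) } M^2T\le P^2,\qquad\text{or}\qquad
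\text{\rm(ii) } M\le P^{9/32}\ \text{ and }\ T\le P^{43/28-\eta}.
\]
Put $A=TP^{-c}$, and let
\[
S(\alpha)=\sum_{m\sim M}\sum_{n\sim N}\xi_m\zeta_ne(\alpha m^cn^c),
\]
where $|\xi_m|,|\zeta_n|\le1$. Then there is a number $\delta=\delta(\eta)>0$ such that
\[
\int_A^{2A}|S(\alpha)|^4\,d\alpha\ll P^{4-c-\delta}.
\]
\end{theorem}

\begin{proof}
We must show that
\begin{equation}\label{3.1}
\int_0^{\log2}|S(Ae^u)|^4\,du\ll P^{4-\delta}T^{-1}.
\end{equation}
Fix a non-negative smooth function $\chi$ of compact support, equal to $1$ on
$[0,(c+1)\log2]$, and define
\[
\Phi(u)=\chi(u-c\log M)\Bigl|\sum_{n\sim N}\zeta_ne(Ae^un^c)\Bigr|^2.
\]
By Cauchy's inequality,
\begin{equation}\label{3.2}
|S(Ae^u)|^2\le2M\sum_{m\sim M}\Phi(u+c\log m)\qquad(0\le u\le\log2).
\end{equation}
On the support of $\Phi$ one has $Ae^uN^c\asymp T$. Thus, on writing $Q=1+M^2TP^{-2}$,
we find from Lemma \ref{l2} that
\begin{equation}\label{3.3}
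\int\Phi(u)^2\,du\ll P^\eps(N^2+N^4T^{-1})\ll P^\eps QN^4T^{-1}.
\end{equation}
Moreover $\Phi^{(k)}(u)\ll N^2T^k$ for each fixed $k$. We may therefore write
$\Phi(u)=\int\phi(t)e^{itu}\,dt$, where $\phi(t)\ll N^2(T/|t|)^k$.

Given $Y\ge1$, let $\calW$ be the set of $u\in[0,\log2]$ with $|S(Ae^u)|>Y$, and define
$W$ and $E(t)$ as in Lemma \ref{l5}. On integrating \eqref{3.2} over $\calW$, we obtain
\[
Y^2W\le2M\int_{-\infty}^\infty\phi(t)Z(t)E(t)\,dt.
\]
The range $|t|>TP^\eps$ contributes $O(W/P)$ to the right hand side, and this may be
absorbed into the left. To the remaining range we apply Schwarz's inequality, followed
by Plancherel's theorem, \eqref{3.3} and Lemma \ref{l5}. We take $K=QP^\rho$, with
$\rho>0$ and $j$ to be chosen, and write
\[
R=K^j+TK^{3j}M^{-2j}.
\]
The outcome is that
\[
Y^4W^2\ll P^\eps M^2\cdot QN^4T^{-1}\cdot M^2K^{-1}(W+RW^2),
\]
and consequently
\begin{equation}\label{3.4}
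Y^4W\ll P^{4-\rho+\eps}T^{-1}(1+RW).
\end{equation}

Define $Y_0$ by $Y_0^4=P^4RT^{-1}$. When $Y\ge Y_0$, the term $RW$ may be deleted from
\eqref{3.4}. A dyadic dissection then shows that the points with $|S|>Y_0$ contribute
$O(P^{4-\rho+\eps}T^{-1})$ to \eqref{3.1}. Next, regarded as a sum over the single
variable $mn$, the sum $S$ has coefficients $O(P^\eps)$. By the first estimate of Lemma
\ref{l2}, the points with $|S|\le Y_0$ contribute
\[
\ll Y_0^2P^\eps(P+P^2T^{-1})\ll P^{4+\eps}T^{-1}\bigl(R(TP^{-2}+T^{-1})\bigr)^{1/2}.
\]
It remains to choose $\rho$ and $j$ so that
\begin{equation}\label{3.5}
R(TP^{-2}+T^{-1})\ll P^{-\eta/2}.
\end{equation}

In case (i), take $j=\lceil1/\eta\rceil$ and $\rho=\eta/(6j)$. Then $Q\le2$ and
$M^{2j}\ge T$, so that $R\ll P^{\eta/2}$, and \eqref{3.5} follows. In case (ii), we may
suppose that $M^2T>P^2$. Then $T>P$ and $K\asymp M^2TP^{\rho-2}$. With $j=4$ and
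$\rho=\eta/12$, the left hand side of \eqref{3.5} is
\[
\ll P^\eta(M^8T^5P^{-10}+M^{16}T^{14}P^{-26})\ll P^\eta(P^{-1/14-5\eta}+P^{-14\eta}),
\]
and again \eqref{3.5} holds.
\end{proof}

The sieve will also produce sums with no short factor. These have smooth coefficients,
and can be treated by van der Corput's $B$-process.

\begin{lemma}\label{l6}
Let $N<N'\le2N$, and put $g(\beta)=\sum_{N<n\le N'}e(\beta n^c)$. Then whenever
$T=BN^c\ge1$, one has
\[
\frac1B\int_B^{2B}|g(\beta)|^4\,d\beta\ll(NT)^\eps(N^2+T+N^4T^{-2}).
\]
\end{lemma}

\begin{proof}
Write $F(x)=\beta x^c$, and define $x_l$ by $F'(x_l)=l$. By Lemma 3.6 of \cite{GK},
\[
g(\beta)=e(\tfrac18)\sum_{F'(N)\le l\le F'(N')}\frac{e(F(x_l)-lx_l)}{F''(x_l)^{1/2}}
+O\bigl(\log(2+T/N)+NT^{-1/2}\bigr).
\]
Here $F(x_l)-lx_l=-\beta^*l^\gamma$, where $\gamma=c/(c-1)$ and
$\beta^*=\gamma^{-1}(c\beta)^{-1/(c-1)}$. The factor $F''(x_l)^{-1/2}$ is monotonic in
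$l$, and has order $NT^{-1/2}$. Put $H=T/N$. For all $\beta\in[B,2B]$, the integers $l$
lie in the fixed interval $\calI=[cH,4cH]$. If $H\le1$, then there are $O(1)$ terms, and
the lemma follows. Otherwise, we apply partial summation and detect the endpoints by
additive characters. The sum over $l$ is then
\[
\ll NT^{-1/2}\int_{-1/2}^{1/2}\min\{H,|x|^{-1}\}
\Bigl|\sum_{l\in\calI}e(xl+\beta^*l^\gamma)\Bigr|\,dx.
\]
One has $\beta^*H^\gamma\asymp T$ and $|d\beta^*|/\beta^*\asymp d\beta/B$. Hence, by
Minkowski's inequality and Lemma \ref{l2}, the mean fourth power of the last expression
is
\[
\ll N^4T^{-2}H^\eps(H^2+H^4T^{-1})=H^\eps(N^2+T).\qedhere
\]
\end{proof}

\section{Sums of two powers}
We continue to suppose that $1<c<2$. From now on $a$ denotes the prime weight of Lemma
\ref{l3}. Let $\nu$ be a fixed positive number, and suppose that
\begin{equation}\label{4.1}
\nu<1-c/2,\qquad\text{or else}\qquad\nu<9/32\ \text{ and }\ c<43/28.
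\end{equation}
Put $z=P^\nu$, and let $\varrho$ be the indicator function of the integers having no
prime factor below $z$. We introduce the weights
\[
b_n=w(n/P)\varrho(n)\log(2P),\qquad
b'_n=w(n/P)\sum_{\substack{pq=n\\q\sim P^{(2-c)/4}}}\log p\,\log q,
\]
and note that $a_n\le b_n$. Let $\omega$ be Buchstab's function, so that $u\omega(u)=1$
for $1\le u\le2$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$. Put $C=\nu^{-1}\omega(1/\nu)$.

\begin{lemma}\label{l7}
The weights $b$ and $b'$ are $4$-regular, and have densities $C$ and $\log2$
respectively.
\end{lemma}

\begin{proof}
The density of $b'$ is found by summing over $p$ first. For $b$, write an integer
$n\in(x,x+h]$ with $\varrho(n)=1$ as $p_1\cdots p_k$, where $z\le p_1\le\dots\le p_k$. The
number $k$ is bounded. We fix $d=p_1\cdots p_{k-1}$, and count $p_k$ by the prime number
theorem in short intervals. This is permissible for small $\kappa$, since $x/d\gg z$. When
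$k\ge2$, the condition $p_k\ge p_{k-1}$ is automatic if $dp_{k-1}\le x$, and impossible if
$dp_{k-1}>x+h$. The number of such $n$ therefore lies between the values of
\[
(1+o(1))h\sum_d\frac1{d\log(x/d)}
\]
corresponding to the constraints $dp_{k-1}\le x$ and $dp_{k-1}\le x+h$. These are the sums
that arise in Buchstab's formula for long intervals, and by Mertens' theorem both values
are $(C+o(1))h/\log P$.

In proving regularity we may take $\eta$ small in terms of $c$ and $\nu$. It suffices to
show that
\begin{equation}\label{4.2}
\int_A^{2A}|f(\alpha)|^4\,d\alpha\ll P^{4-c-\delta}\qquad(f=f_b,\ f_{b'})
\end{equation}
whenever $T=AP^c$ satisfies $P^\eta\le T\le P^{c+\eta}$. By Fourier inversion, one has
$w(x)=\int\widetilde w(t)x^{it}\,dt$ for $x>0$, with $\widetilde w$ integrable. This formula
separates the variables in $f_{b'}$, and \eqref{4.2} for $f_{b'}$ then follows from case
(i) of Theorem \ref{t4}.

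For $f_b$ we use a decomposition going back to Vinogradov (see Chapter 3 of \cite{Har}).
Put $D=P^{\eta/8}$, let $\Pi$ be the product of the primes below $z$, and let $p(m)$ denote
the least prime factor of $m$. In the formula $\varrho(n)=\sum_{d|(n,\Pi)}\mu(d)$, arrange
the prime factors of each $d>D$ in decreasing order, and let $m$ be the shortest initial
product exceeding $D$. On summing over $d/m$, we obtain, for $n>P$,
\begin{equation}\label{4.3}
\varrho(n)=\sum_{\substack{d|(n,\Pi)\\d\le D}}\mu(d)
+\sum_{\substack{mk=n,\ m|\Pi\\m/p(m)\le D<m\\p(k)\ge p(m)}}\mu(m).
\end{equation}
To each term of the first sum we apply partial summation and Lemma \ref{l6}, with $N=P/d$
and $B=Ad^c$. Since $P^\eta\le T\le P^{2-\eta}$, the contribution of this sum to \eqref{4.2}
is
\[
\ll P^\eps D^4A(P^2+T+P^4T^{-2})\ll P^{4-c-\eta/2+\eps}.
\]
In the second sum one has $D<m<Dz$. The condition $p(k)\ge p(m)$ is detected by the integral
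\[
\int_0^1e(xp(k))e(-xp(m))\sum_{0\le l\le2P}e(-xl)\,dx,
\]
and the sum over $l$ has $L^1$ norm $O(\log P)$. After a dyadic dissection, and separation of
the variables in $w$, we are left with sums of the type treated in Theorem \ref{t4}, with
$D\le M\le Dz$. By \eqref{4.1}, that theorem applies with $\eta/8$ in place of $\eta$. This
proves \eqref{4.2}.
\end{proof}

We now take $\psi$ to be supported in $(0,1)$, with $\widehat\psi(0)=1$. We choose $\sigma$ so
that \eqref{2.4} holds for $a$ with $s=\infty$, and for $b$ and $b'$ with $s=4$. The estimates
below are uniform for $0\le\theta\le1$ and $P^{-\sigma}\le\tau\le1$. Observe that if
$u_a(m)>0$, then
\begin{equation}\label{4.4}
0<p^c-m-\theta<\tau
\end{equation}
for some prime $p$. In particular, when $\theta=0$ and $\tau=1$, one has $m=[p^c]$. The same
holds for $u_{b'}$, with a product of two primes in place of $p$.

From \eqref{2.5} and Lemma \ref{l2}, one has $\|U_a\|_4\ll\tau^{-1}P^{1-c/4+\eps}$. Hence Lemma
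\ref{l4} gives
\begin{align*}
\|U_aU_b-V_aV_b\|_2&\le\|U_a\|_4\|U_b-V_b\|_4+\|U_a-V_a\|_\infty\|V_b\|_2\\
&\ll P^{2-c/2-\sigma/2}.
\end{align*}
The same argument applies with $b'$ in place of $b$. The same bound also holds for
$\|U_b^2-V_b^2\|_2$, since this is at most $\|U_b-V_b\|_4\|U_b+V_b\|_4$. By Parseval's identity,
therefore, when $(f,g)$ is any of the pairs $(a,b)$, $(a,b')$, $(b,b)$, one has
\begin{equation}\label{4.5}
\sum_m|u_f*u_g(m)-v_f*v_g(m)|^2\ll P^{4-c-\sigma}.
\end{equation}
Moreover, for any weights $f$ and $g$ of densities $\lambda_f$ and $\lambda_g$, it follows from
\eqref{2.3} that
\begin{equation}\label{4.6}
v_f*v_g(m)=P^{2-c}\bigl(\lambda_f\lambda_gJ(m/P^c)+o(1)\bigr),
\end{equation}
where $J=w_c*w_c$. The function $J$ is smooth, and is positive on $(2,2^{c+1})$. We work on the
interval $\calI=[\frac52P^c,\frac72P^c]$. As $P$ runs through a suitable geometric progression,
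these intervals tile $(0,N]$.

We can now prove Theorem \ref{t1}. Take $\theta=0$ and $\tau=1$. By \eqref{4.5} and \eqref{4.6},
one has $u_a*u_{b'}(m)>0$ for all but $O(P^{c-\sigma})$ integers $m\in\calI$. This gives the
second assertion of the theorem.

For the first, let $\calS$ be the support of $u_a*u_a$. Let $\phi\ge0$ be a fixed smooth function
supported in $[\frac52,\frac72]$, with $\phi J\le1$. The sum $\sum_m\phi(m/P^c)e(-\alpha m)$ has
$L^1$ norm $O(1)$, and $\|U_a^2-V_a^2\|_\infty\ll P^{2-\sigma}$. Thus \eqref{4.6} yields
\[
\sum_m\phi(m/P^c)\,u_a*u_a(m)=P^2\Bigl(\int\phi J+o(1)\Bigr).
\]
Since $u_a\le u_b$, it follows from \eqref{4.5}, \eqref{4.6} and Cauchy's inequality that the left
hand side is at most
\[
\sum_{m\in\calS}\phi(m/P^c)\,u_a*u_b(m)\le CP^{2-c}\,\text{card}(\calS\cap\calI)+o(P^2).
\]
We may take $\int\phi J$ arbitrarily close to $1$, and so
\[
\text{card}(\calS\cap\calI)\ge(C^{-1}+o(1))P^c.
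\]
As $\omega\le1$, we have $C^{-1}\ge\nu$, and the first assertion follows on letting $\nu$ approach
$1-c/2$. Finally, given a large integer $n$, take $P^c=n/6$. The map $m\mapsto n-m$ preserves
$\calI$, and so there is an $m\in\calS\cap\calI$ with $u_a*u_{b'}(n-m)>0$. This completes the proof
of Theorem \ref{t1}.

We turn to Theorem \ref{t2}, and suppose that $c<43/28$. When $3\le u\le4$, one has
\[
u\omega(u)=1+\log(u-1)+\int_0^{u-3}\frac{\log(1+x)}{2+x}\,dx.
\]
The trapezium rule gives $\log(1+x)\le x(2+x)/(2+2x)$, so the integrand is at most $x/(2+2x)$. Hence
\[
\tfrac{32}9\omega(\tfrac{32}9)\le1+\log\tfrac{23}9+\tfrac12\bigl(\tfrac59-\log\tfrac{14}9\bigr)<1.996.
\]
By continuity, we may fix $\nu<9/32$ with $C<2$. We now use a simple form of the vector sieve
(compare \cite{BF}). The convolution of $u_b-u_a$ with itself is non-negative, and therefore
\[
u_a*u_a\ge2\,u_a*u_b-u_b*u_b.
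\]
By \eqref{4.6}, for $m\in\calI$ one has
\[
2\,v_a*v_b(m)-v_b*v_b(m)=P^{2-c}\bigl(C(2-C)J(m/P^c)+o(1)\bigr)\gg P^{2-c}.
\]
We conclude from \eqref{4.5} that $u_a*u_a(m)>0$ for all but $O(P^{c-\sigma})$ integers $m\in\calI$.
On taking $P^c=n/6$ as before, we see also that the fourfold convolution of $u_a$ is positive at each
large integer $n$.

The assertions concerning \eqref{1.1} follow by taking $\theta=0$ and $\tau=1$. For \eqref{1.2}, take
$\tau=P^{-\sigma}$, write $y=m+s\theta$ with $m=[y]$, and use \eqref{4.4}. When $s=4$, this solves the
inequality for all large $y$. When $s=2$, there are $O(P^{c-\sigma})$ exceptional integers $m\in\calI$
for each $\theta$, and integration over $\theta$ gives the required bound for the measure. This proves
Theorem \ref{t2}.

\section{The asymptotic formula}
The next lemma combines the method of Hal\'asz and Montgomery with Huxley's device of subdividing the
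range \cite{Hux}. A related application of Cauchy's inequality to the present problem is found in
\cite{Cai} and \cite{Bak}.

\begin{lemma}\label{l8}
Put $t=4c-2$ when $1<c<2$, and $t=10c-16$ when $2<c<3$. Let $|\zeta_n|\le1$, and put
$G(\alpha)=\sum_{n\sim P}\zeta_ne(\alpha n^c)$. Then for any interval $\calI$ of length $1$, one has
\[
\int_\calI|G(\alpha)|^t\,d\alpha\ll P^{t-c+\eps}.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil c\rceil$. Let $\calW$ be the set of points, in a given interval of length $B\le1$, at
which $|G|>Y$, and let $W$ be its measure. Choose $\xi(\alpha)$ of modulus $1$ with $\xi G=|G|$. Then
\[
YW\le\sum_{n\sim P}\zeta_n\int_\calW\xi(\alpha)e(\alpha n^c)\,d\alpha.
\]
By Cauchy's inequality, followed by Lemma \ref{l1} and the trivial bound, we obtain
\begin{align*}
Y^2W^2&\ll P\int_\calW\int_\calW\Bigl|\sum_{n\sim P}e((\alpha-\beta)n^c)\Bigr|\,d\alpha\,d\beta\\
&\ll P^{2-c}W\log P+P^2(BP^{c-k})^{1/(2^k-2)}W^2.
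\end{align*}
Take $B$ to be a sufficiently small constant multiple of $\min\{1,P^{k-c}(Y/P)^{2^{k+1}-4}\}$. The last
term may then be absorbed, and $W\ll P^{2-c}Y^{-2}\log P$. Since $\calI$ is covered by $O(1/B)$ intervals
of length $B$, the set of $\alpha\in\calI$ with $|G(\alpha)|>Y$ has measure
\begin{equation}\label{5.1}
\ll P^\eps\bigl(P^{-c}(P/Y)^2+P^{-k}(P/Y)^{2^{k+1}-2}\bigr).
\end{equation}

Put $Y_0=P^{3/4}$ when $k=2$, and $Y_0=P^{9/10}$ when $k=3$. One has $2<t<2^{k+1}-2$. Thus, by \eqref{5.1}
and a dyadic dissection, the points with $|G|>Y_0$ contribute
\[
\ll P^\eps\bigl(P^{t-c}+Y_0^tP^{-k}(P/Y_0)^{2^{k+1}-2}\bigr)\ll P^{t-c+\eps}.
\]
By Lemma \ref{l2}, the other points contribute $O(PY_0^{t-2})$ when $k=2$, and $O(P^{2+\eps}Y_0^{t-4})$
when $k=3$. Both are $O(P^{t-c+\eps})$.
\end{proof}

Let $s$ and $c$ be as in Theorem \ref{t3}. There is a number $t<s$ for which the integral of $|f_a|^t$ over
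any unit interval is $O(P^{t-c+\eps})$. This follows from Lemma \ref{l2}, with $t=4$, when $s=5$ and $c<2$,
and from Lemma \ref{l8} in the other cases. On bounding $|f_a|^{s-t}$ by means of Lemma \ref{l3}, we deduce
that the prime weight is $s$-regular. Lemma \ref{l4} and H\"older's inequality therefore give
\[
\|U_a^s-V_a^s\|_1\ll P^{s-c-2\sigma}.
\]
Given a large real number $y$, put $n=[y]$, $\theta=(y-n)/s$, $P^c=2n/(3s)$ and $\tau=P^{-\sigma}$, and take
$\psi$ as in \S4. Since $w_c(3/2)>0$, the $s$-fold convolution of $v_a$ is $\gg P^{s-c}$ at $n$. The same is
therefore true for $u_a$, and the solubility of \eqref{1.2} follows from \eqref{4.4}.

For the asymptotic formula we take $\theta=0$ and $\tau=1$, and allow any $\psi$ as in \S2. Let $u$ be the sum
of the functions $u_a$ over the values $P=2^{j/2}$ with $1\le P\le2n^{1/c}$. Let $v$ be the corresponding sum of
the functions $v_a$, omitting those $P$ that lie below a large constant. Both $u$ and $v$ vanish for $m\le0$. By
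the choice of $w$ and \eqref{2.3}, for $1\le m\le n$ one has
\[
u(m)=\sum_p\psi(p^c-m)\log p,\qquad v(m)=\bigl(\widehat\psi(0)+o(1)\bigr)c^{-1}m^{1/c-1},
\]
where $o(1)$ tends to zero as $m\to\infty$, uniformly in $n$.

Let $U$ and $V$ be the associated exponential sums. Since $s>c$, we may suppose that $2\sigma<1-c/s$. On summing
\eqref{2.3} and \eqref{2.4} over $P$, we obtain
\[
\|V\|_s\ll n^{1/c-1/s},\qquad\|U-V\|_s\ll n^{1/c-1/s-\delta}.
\]
By H\"older's inequality, the $s$-fold convolutions of $u$ and of $v$ differ at $n$ by $O(n^{s/c-1-\delta})$. By
Dirichlet's integral, both are therefore equal to
\[
\bigl(\widehat\psi(0)^s+o(1)\bigr)\frac{\Gamma(1+1/c)^s}{\Gamma(s/c)}\,n^{s/c-1}.
\]
The convolution of $u$ is a lower bound for $R_s(n)$ when $\psi$ minorises the indicator function of $[0,1)$, and
an upper bound when $\psi$ majorises it. In either case $\widehat\psi(0)$ may be taken arbitrarily close to $1$.
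This completes the proof of Theorem \ref{t3}.

\end{document}
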